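# Dirichlet heat kernels for blowing-up jump kernels: rough sets and the exact range of factorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cho, Kim, Song and Vondraček proved a factorized Dirichlet heat kernel estimate for jump kernels that blow up at the boundary. They assume a $C^{1,\eta}$ set, two regularity conditions on the kernel, and a potential with exact asymptotics whose coefficient lies below a threshold. We prove a sharp two-sided estimate without these hypotheses. It holds in fat sets, for measurable kernels and general killing, and for all times under the corresponding global assumptions. The estimate is a time convolution of survival probabilities. An integral test decides whether it factorizes for every admissible killing. In the smooth setting we show that factorization fails at and above the threshold, and we obtain explicit estimates of a new form above it.

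## 1. Setting and results

### 1.1. Setting

Let $d\ge1$ and $0<\alpha<2$. Let $D\subsetneq\mathbb R^d$ be open and nonempty, and put $\delta(x)=\operatorname{dist}(x,\partial D)$. We assume that $D$ is *fat*: there are $c_0>0$ and $R_0\in(0,\operatorname{diam}D]$ such that $D\cap B(x,\rho)$ contains a ball of radius $c_0\rho$ whenever $x\in D$ and $\rho<R_0$. We also assume $\gamma:=d-\dim_A\partial D>0$, where $\dim_A$ is the Assouad dimension. Bounded Lipschitz sets have $\gamma=1$.

Let $\Phi:[0,\infty)\to[1,\infty)$ be continuous and increasing, with $\Phi(0)=1$. Let $\bar\beta$ be the infimum of those $\beta\ge0$ for which, for some $C$,
$$\Phi(u)\le C(u/v)^\beta\,\Phi(v),\qquad 0<v\le u. \tag{1}$$
Assume $\bar\beta<\alpha\wedge\gamma$. Fix $\beta\in(\bar\beta,\alpha\wedge\gamma)$ and $A_0\in(0,\infty]$. Write
$$\langle\rho\rangle=\rho\wedge A_0,\qquad \delta_t(x)=\langle\delta(x)\vee t^{1/\alpha}\rangle\quad(t\ge0),\qquad j(\rho,m)=\rho^{-d-\alpha}\,\Phi\big(\langle\rho\rangle^2/m\big).$$
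**Throughout, $r=t^{1/\alpha}$ and $R=|x-y|\vee r$.**

The jump kernel is any symmetric Borel function satisfying
$$J(x,y)\asymp j\big(|x-y|,\delta_0(x)\delta_0(y)\big). \tag{A}$$
Consider the form $\mathcal E(f,f)=\frac12\iint(f(x)-f(y))^2J(x,y)\,dx\,dy$ on the closure of $\mathrm{Lip}_c(\overline D)$. Let $X$ be the associated conservative Hunt process on $\overline D$, constructed in [4]. By [4, Theorem 1.2], it has a jointly continuous density with
$$\bar p(t,x,y)\asymp r^{-d}\wedge t\,j\big(|x-y|,\delta_t(x)\delta_t(y)\big),\qquad 0<t<T,\ \ x,y\in\overline D. \tag{2}$$
Here $T$ is any finite number, and $T=\infty$ is allowed if $R_0=\infty$.

Let $U\subset\overline D$ be relatively open, and let $\kappa:U\to[0,\infty)$ be Borel and locally bounded. We call $(U,\kappa)$ *admissible* if there are $c_1,K>0$ with the following property.

> For all $x\in U$ and $t<T$, the set $U\cap D\cap B(x,r)$ contains a ball of radius $c_1r$ on which $\kappa\le K/t$.

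If this holds for one finite $T$, it holds for all finite $T$.

We say that $\kappa$ is *of Hardy type* if $U=D$ and $\kappa\le C(\delta\wedge1)^{-\alpha}$. Such pairs are admissible for finite $T$. They are admissible for $T=\infty$ if $R_0=\infty$ and $\kappa\le C\delta^{-\alpha}$. Other choices of $U$ give killing on part of the boundary, or on leaving a fat subset.

Let $\zeta$ be the first time at which either $X$ leaves $U$ or $\int_0^s\kappa(X_v)\,dv$ reaches an independent exponential variable of mean one. Put
$$P_tf(x)=\mathbb E_x[f(X_t);t<\zeta],\qquad S(t,x)=\mathbb P_x(\zeta>t).$$
Let $p(t,x,y)$ be the density of the symmetric semigroup $P_t$.

### 1.2. Previous results

*Factorization* is the estimate
$$p(t,x,y)\asymp S(t,x)\,S(t,y)\,\bar p(t,x,y),\qquad 0<t<T,\ \ x,y\in U. \tag{F}$$
For the killed stable process in fat sets, it is due to Bogdan, Grzywny and Ryznar [1]. Extensions to stable-like processes with critical killing are in [3] and [7]. These correspond to bounded $\Phi$.

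For unbounded $\Phi$, the best result I know is due to Cho, Kim, Song and Vondraček [6], building on [5]. It concerns the following *smooth setting*, recalled precisely in Section 5:

- $U=D$ is $C^{1,\eta}$ and $\gamma=1$;
- $\mathcal B=|x-y|^{d+\alpha}J$ satisfies two regularity conditions, (B1) and (B2);
- $\kappa(x)\sim\kappa_0\mathcal B(x,x)\delta(x)^{-\alpha}$ at the boundary, with a power rate.

In that setting there is an explicit, continuous, strictly increasing function $\mathcal C$ on $[(\alpha-1)_+,\alpha-\bar\beta)$ which vanishes at the left endpoint. Put $\kappa_*=\sup\mathcal C$. If $\kappa_0=\mathcal C(q)<\kappa_*$ with $q>0$, then [6, Theorem 1.3 and Proposition 6.1] give, for finite $T$, both (F) and
$$S(t,x)\asymp(1\wedge\delta(x)/r)^q. \tag{3}$$
Large times are treated in [6] for bounded $D$ and for self-similar processes in the half-space.

### 1.3. New results

**Theorem 1.** *Let $(U,\kappa)$ be admissible. Then $p$ is jointly continuous on $(0,\infty)\times U\times U$. For $0<t<T$ and $x,y\in U$,*
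$$p(t,x,y)\asymp\int_0^tS(s,x)\,S(t-s,y)\;j\big(R,\delta_s(x)\,\delta_{t-s}(y)\big)\,ds. \tag{4}$$
*If $U$ is bounded, then $p(t,x,y)\asymp e^{-\lambda_1t}S(1,x)S(1,y)$ for $t\ge1$, where $-\lambda_1$ is the largest eigenvalue of the generator.*

Inserting (3) into (4) recovers the estimate of [6], because $q+\bar\beta<\alpha$. The case $T=\infty$ includes exterior and half-space-like Lipschitz sets with $\kappa\le C\delta^{-\alpha}$.

Call $\kappa$ *$\lambda$-strong* if it is of Hardy type and $\kappa\ge\lambda\delta^{-\alpha}$ on $\{\delta<\rho_0\}$ for some $\rho_0>0$.

**Theorem 2 (integral test).** *Let $I(\Phi)=\int_1^\infty\Phi(u)\,u^{-1-\bar\beta}\,du$.*

*(a) If $I(\Phi)=\infty$, then (F) holds for every admissible $(U,\kappa)$.*

*(b) If $I(\Phi)<\infty$, there is $\lambda_0$ such that, for every $\lambda_0$-strong $\kappa$, (F) fails for every $T>0$.*

Part (a) covers $\Phi(u)=\log(e+u)$ and $\Phi(u)=1+u^{\alpha/2}$, the weights of the nonlocal Neumann process and of the trace of a stable process [4]. For example, it gives (F) for the Hardy-potential and Robin problems of [6, Section 2.1] in bounded Lipschitz sets.

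The next theorem uses the condition
$$\int_1^u\Phi(v)\,\Phi(u/v)\,\frac{dv}v\le C\,\Phi(u),\qquad u\ge1. \tag{5}$$
It holds when $\Phi(u)\asymp u^{\bar\beta}(\log u)^{-b}$ for $u\ge2$, with $b>1$.

**Theorem 3.** *Assume (5). There is $\lambda_0$ such that, for every $\lambda_0$-strong $\kappa$ and every finite $T$, the following hold for $t<T$ and $x,y\in D$:*
$$S(t,x)\asymp\Big(1\wedge\frac{\delta(x)}r\Big)^{\alpha}\Phi\Big(\frac r{\delta(x)}\Big), \tag{6}$$
$$\begin{aligned}p(t,x,y)\asymp{}&\Big(1\wedge\frac{\delta(x)}r\Big)^{\alpha}\Big(1\wedge\frac{\delta(y)}r\Big)^{\alpha}\frac t{R^{d+\alpha}}\\ &\times\left[\Phi\Big(\frac r{\delta(y)}\Big)\Phi\Big(\frac{\langle R\rangle^2}{\delta_0(x)\delta_t(y)}\Big)+\Phi\Big(\frac r{\delta(x)}\Big)\Phi\Big(\frac{\langle R\rangle^2}{\delta_t(x)\delta_0(y)}\Big)\right].\end{aligned} \tag{7}$$

**Theorem 4.** *Consider the smooth setting with an arbitrary $\kappa_0>0$, and let $T<\infty$.*

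*(a) (F) holds if and only if $\kappa_0<\kappa_*$.*

*(b) If $\Phi(u)\asymp u^{\bar\beta}(\log u)^{-b}$ for $u\ge2$, with $b>1$, then $\kappa_*<\infty$, and (6) and (7) hold for every $\kappa_0>\kappa_*$.*

The "if" in (a) is the theorem of [6]. At $\kappa_0=\kappa_*$ the estimate (4) holds, but we do not compute $S$ explicitly. The proofs of Theorems 1–3 do not use [5] or [6].

The passage from (3) to (6) is analogous to the passage from the Cramér regime to the convolution-equivalent regime in ruin theory [9].

## 2. Preliminaries

When $T<\infty$, constants may depend on $T$. Since $T$ is then arbitrary, we use our estimates freely at times $2t$ and $4t$. Space integrals are over $D$; note that $\partial D$ has measure zero.

We use three elementary facts without comment:

- $\langle u\rangle/\langle v\rangle\le1\vee(u/v)$;
- $\delta_{2t}\asymp\delta_t$;
- $\delta_t(u)\le(1+k)\delta_t(x)$ if $|u-x|\le kr$.

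Since $2\beta<d+\alpha$, (1) gives
$$j(\rho',m')\lesssim j(\rho,m)\qquad\text{if }\rho'\gtrsim\rho\text{ and }m'\gtrsim m. \tag{8}$$
Also $t\,j(r,\delta_t(x)\delta_t(y))\asymp r^{-d}$. Hence (2) can be written as
$$\bar p(t,x,y)\asymp t\,j\big(R,\delta_t(x)\delta_t(y)\big)\lesssim r^{-d}. \tag{9}$$
By [4, Lemma 2.6], for each $\theta\in[0,\gamma)$,
$$\int_{B(x,\rho)}\delta(w)^{-\theta}\,dw\lesssim\rho^{d-\theta},\qquad x\in\overline D,\ \rho>0. \tag{10}$$
For a stopping time $\sigma$ and $f\ge0$ vanishing on the diagonal, the Lévy system formula of the killed process is
$$\mathbb E_x\sum_{s\le\sigma,\ s<\zeta}f(X_{s-},X_s)=\mathbb E_x\int_0^{\sigma\wedge\zeta}\!\!\int_Uf(X_s,w)J(X_s,w)\,dw\,ds. \tag{11}$$

Let $\tau_\rho=\inf\{s:|X_s-X_0|\ge\rho\}$. Part (b) of the next lemma appears in [4, Proposition 5.12]. We derive it from (2) to cover our whole time range.

**Lemma 5.** *The following hold uniformly in $a\ge0$, $u\in D$, $x\in\overline D$, $\rho>0$ and $t<T$. Part (a) holds for all $t>0$.*

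*(a)* $\displaystyle\int_{|w-u|\ge r}J(u,w)\,\Phi\Big(\frac a{\delta_t(w)}\Big)dw\lesssim\frac1t\,\Phi\Big(\frac{\langle r\rangle}{\delta_0(u)}\Big)\Phi\Big(\frac a{\delta_t(u)}\Big)$.

*(b)* $\mathbb E_x\Phi(a/\delta_0(X_t))\lesssim\Phi(a/\delta_t(x))$.

*(c)* $\mathbb E_x\int_0^t\Phi(a/\delta_0(X_s))\,ds\lesssim t\,\Phi(a/\delta_t(x))$.

*(d)* $\mathbb P_x(\tau_\rho\le t)\lesssim(r/\rho)^{\alpha-\beta}$.

*Proof.* For $u\in\overline D$ and $m>0$, put
$$k_m(u,w)=|u-w|^{-d-\alpha}\,\Phi\Big(\frac{\langle|u-w|\rangle}m\Big)\Big(1\vee\frac{|u-w|}{\delta(w)}\Big)^\beta.$$
Sum over dyadic annuli, using (10), (1) and $\beta<\alpha$. This gives
$$\int_{|w-u|\ge\ell}k_m(u,w)\,dw\lesssim\ell^{-\alpha}\Phi(\langle\ell\rangle/m),\qquad\ell>0. \tag{12}$$
We claim that, if $m\ge\delta_0(u)$,
$$\int_{|w-u|\ge r}k_m(u,w)\,\Phi(a/\delta_t(w))\,dw\lesssim t^{-1}\Phi(\langle r\rangle/m)\,\Phi(a/\delta_t(u)). \tag{13}$$
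Put $\ell=\delta(u)$. If $\ell\le r$, then $\delta_t(w)\ge\delta_t(u)$ for all $w$, and (12) applies.

Suppose $\ell>r$. On $B(u,\ell/2)$ we have $\delta_t(w)\ge\delta_t(u)/2$, and (12) applies again. Outside this ball, $\Phi(a/\delta_t(w))\lesssim(\ell/r)^\beta\Phi(a/\delta_t(u))$, and the integral of $k_m$ is $\lesssim\ell^{-\alpha}$. Since $(\ell/r)^\beta\ell^{-\alpha}\le1/t$, (13) follows.

Part (a) follows from (13), because $J\lesssim k_{\delta_0(u)}$.

For (b), note that
$$\Phi(a/\delta_0(w))\lesssim(1\vee r/\delta(w))^\beta\,\Phi(a/\delta_t(w)).$$
With (9) and (10), this bounds the integral over $B(x,r)$. For $\ell=|w-x|\ge r$ we have
$$\Big(1\vee\frac{\ell}{\delta(w)\vee r}\Big)\Big(1\vee\frac r{\delta(w)}\Big)=1\vee\frac\ell{\delta(w)}.$$
Hence $\bar p(t,x,w)\Phi(a/\delta_0(w))\lesssim t\,k_{\delta_t(x)}(x,w)\,\Phi(a/\delta_t(w))$, and (13) completes the proof of (b).

Part (c) follows from (b), since $\Phi(a/\delta_s(x))\lesssim(t/s)^{\beta/\alpha}\Phi(a/\delta_t(x))$ for $s\le t$.

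For $\rho\ge r$, (9) and (12) give $\mathbb P_x(|X_t-x|\ge\rho)\lesssim t\rho^{-\alpha}(\rho/r)^\beta=(r/\rho)^{\alpha-\beta}$. The final bound is trivial for $\rho<r$. By the strong Markov property,
$$\mathbb P_x(\tau_\rho\le t)\le2\sup_{z\in\overline D,\ s\le t}\mathbb P_z(|X_s-z|\ge\rho/2).$$
This proves (d). ∎

**Lemma 6.** *$P_t$ has a symmetric, jointly continuous density $p\le\bar p$ on $(0,\infty)\times U\times U$ which satisfies the Chapman–Kolmogorov equation.*

*Proof.* The measure $P_t(x,\cdot)$ has a density $g_{t,x}\le\bar p(t,x,\cdot)$, which lies in $L^2$. By symmetry, $g_{t+s,x}=P_sg_{t,x}$ almost everywhere. Therefore
$$p(t,x,y):=(g_{\varepsilon,x},P_{t-2\varepsilon}g_{\varepsilon,y})_{L^2(U)}$$
does not depend on $\varepsilon\in(0,t/2)$. It is a symmetric density, is at most $\bar p$, and satisfies Chapman–Kolmogorov.

Replace $g_{\varepsilon,x}$ and $g_{\varepsilon,y}$ by $\bar p(\varepsilon,x,\cdot)$ and $\bar p(\varepsilon,y,\cdot)$. The resulting function is jointly continuous, because continuity of $\bar p(2\varepsilon,\cdot,\cdot)$ makes $x\mapsto\bar p(\varepsilon,x,\cdot)$ continuous in $L^2$. The replacement changes $p$ by at most
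$$\|\bar p(t-2\varepsilon,\cdot,\cdot)\|_\infty\big(\mathbb P_x(\zeta\le\varepsilon)+\mathbb P_y(\zeta\le\varepsilon)\big).$$
By Lemma 5(d) and the local boundedness of $\kappa$, this tends to zero locally uniformly as $\varepsilon\to0$. ∎

For $y\in U$, let $B_{y,t}=B(z,c_1r)$ be a ball supplied by admissibility.

**Lemma 7.** *There is $\varepsilon\in(0,c_1/2)$, independent of $y$ and $t$, such that $G_{y,t}=B(z,\varepsilon r)$ has the following property. For $v\in G_{y,t}$ and $t\le s\le2t$,*
$$\mathbb P_v\big(X_s\in dw,\ s<\zeta,\ X_{[0,s]}\subset B_{y,t}\big)\gtrsim r^{-d}\,dw\quad\text{on }G_{y,t}.$$

*Proof.* Let $v,w\in G_{y,t}$ and $h\in[(\varepsilon r)^\alpha,2(\varepsilon r)^\alpha]$. Then $\bar p(h,v,w)\ge c(\varepsilon r)^{-d}$.

If $u\notin B_{y,t}$, both $|u-w|$ and $\delta(w)$ are at least $c_1r/2$. So for $h'\le h$, (8) and (9) give
$$\bar p(h',u,w)\lesssim h'\,j\big(r,\langle h'^{1/\alpha}\rangle\langle r\rangle\big)\lesssim r^{-d}.$$
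These constants do not depend on $\varepsilon$.

By Hunt's formula, the density at $(h,v,w)$ of $X$ killed on leaving $B_{y,t}$ is at least $c(\varepsilon r)^{-d}-Cr^{-d}$. Fix $\varepsilon$ so that this is at least $r^{-d}$.

Divide $s$ into at most $2\varepsilon^{-\alpha}$ equal steps of such a length $h$, and integrate the intermediate points over $G_{y,t}$. Killing by $\kappa$ costs at most a factor $e^{-2K}$. ∎

## 3. Proof of Theorem 1

Put $\sigma_t=t\wedge\tau_r$. For $x\in U$ and $a\ge0$, define
$$N(t,x)=\mathbb P_x(\sigma_t<\zeta),$$
$$V(t,x,a)=\mathbb E_x\int_0^{\sigma_t\wedge\zeta}\Phi\Big(\frac a{\delta_0(X_s)}\Big)ds,\qquad W(t,x,a)=\int_0^tS(s,x)\,\Phi\Big(\frac a{\delta_s(x)}\Big)ds.$$

The next lemma is a weighted analogue of an exit estimate of Cao and Chen [2], which Cho and Song [7] adapted to critical killing. As in their arguments, a short-time exit bound replaces the use of test functions.

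**Lemma 8.** *We have $t\,N(t,x)\le C\,V(t,x,\langle r\rangle)$, with $C$ independent of $(U,\kappa)$.*

*Proof.* Write $V=V(t,x,\langle r\rangle)$ and $t'=2^{-\alpha}t$, and let $\varepsilon\le1/4$. Since $\Phi\ge1$,
$$\mathbb P_x(\varepsilon t\le\sigma_t<\zeta)\le V/(\varepsilon t).$$
On the rest of the event $\{\sigma_t<\zeta\}$ we have $\sigma_{t'}=\tau_{r/2}\le\tau_r<\varepsilon t\wedge\zeta$. There are two possibilities.

- The process jumps by at least $r/4$ at time $\sigma_{t'}$. By (11) and Lemma 5(a) with $a=0$, this has probability $\lesssim V/t$.
- Otherwise $|X_{\sigma_{t'}}-x|<3r/4$, and the process moves a further $r/4$ within time $\varepsilon t$. By the strong Markov property and Lemma 5(d), this has probability at most $C\varepsilon^{1-\beta/\alpha}N(t',x)$.

For a small fixed $\varepsilon$ we obtain $N(t,x)\le\frac18N(2^{-\alpha}t,x)+CV/t$. The function $V$ increases in its first and third arguments. Iterating gives
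$$N(t,x)\le C\sum_{n\ge0}8^{-n}2^{n\alpha}\,V/t\lesssim V/t.\qquad∎$$

**Lemma 9.** *Let $x,y\in U$ and $a=\langle R\rangle^2/\delta_t(y)$. Then*
$$\mathbb P_x(X_{2t}\in dw,\ 2t<\zeta)\gtrsim R^{-d-\alpha}\,V(t,x,a)\,dw\quad\text{on }G_{y,t}.$$
*If $y=x$, the condition $2t<\tau_r$ may be added on the left.*

*Proof.* Let $G'$ be the closed ball concentric with $G_{y,t}$ and of half its radius. Put
$$\xi=\inf\{s\ge0:X_s\in G'\},\qquad\pi=\mathbb P_x(\xi\le\sigma_t,\ \xi<\zeta).$$
For $u\in B(x,r)$ and $w\in G'$ we have $|u-w|\le3R$ and $\delta_0(w)\le2\delta_t(y)$. By (8), $J(u,w)\gtrsim R^{-d-\alpha}\Phi(a/\delta_0(u))$. There is at most one jump into $G'$ up to time $\xi$, so (11) gives
$$r^dR^{-d-\alpha}\,\mathbb E_x\int_0^{\xi\wedge\sigma_t\wedge\zeta}\Phi(a/\delta_0(X_s))\,ds\lesssim\pi.$$

On $\{\xi<\sigma_t\wedge\zeta\}$ we have $X_\xi\in B(x,r)$. By Lemma 5(c), the part of $V(t,x,a)$ accumulated after $\xi$ is therefore $\lesssim\pi\,t\,\Phi(a/\delta_t(x))$. By (9),
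$$r^dR^{-d-\alpha}\,t\,\Phi(a/\delta_t(x))\lesssim1.$$
Together these bounds give $r^dR^{-d-\alpha}V(t,x,a)\lesssim\pi$.

Now apply the strong Markov property at $\xi$, and Lemma 7 with $s=2t-\xi$. If $y=x$, the paths used stay in $B(x,r)$, because $B_{x,t}\subset B(x,r)$. ∎

If $|X_{\sigma_t}-x|\ge2r$, the process jumps by at least $r$ at time $\sigma_t$. Hence (11) gives, for every Borel $g\ge0$,
$$\mathbb E_x[g(X_{\sigma_t});\sigma_t<\zeta]\le N(t,x)\sup_{B(x,2r)\cap\overline D}g+\mathbb E_x\int_0^{\sigma_t\wedge\zeta}\!\!\int_{|w-X_s|\ge r}J(X_s,w)g(w)\,dw\,ds. \tag{14}$$

**Proposition 10.** *Uniformly in $x\in U$, $t<T$ and $a\ge0$,*
$$S(2t,x)\asymp S(t,x)\asymp N(t,x)\asymp\frac{V(t,x,\langle r\rangle)}t\asymp\mathbb P_x(X_{2t}\in G_{x,t},\ 2t<\zeta\wedge\tau_r), \tag{15}$$
$$\mathbb E_x[\Phi(a/\delta_0(X_t));\,t<\zeta]\lesssim S(t,x)\,\Phi(a/\delta_t(x)), \tag{16}$$
$$V(t,x,a)\asymp W(t,x,a), \tag{17}$$
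$$t\,S(t,x)\asymp\int_0^tS(s,x)\,ds\asymp W(t,x,\langle r\rangle). \tag{18}$$

*Proof.* First, $V(t,x,\langle r\rangle^2/\delta_t(x))\asymp V(t,x,\langle r\rangle)$. Indeed, if $\delta(x)\le2r$, then $\delta_t(x)\asymp\langle r\rangle$. If $\delta(x)>2r$, both integrands lie between $1$ and $\Phi(1)$.

Clearly $S(2t,x)\le S(t,x)\le N(t,x)$. By Lemmas 8 and 9, each term in (15) is thus bounded by a multiple of the next. The last term is at most the first. This proves (15).

By the strong Markov property at $\sigma_t\le t$ and Lemma 5(b),
$$\mathbb E_x[\Phi(a/\delta_0(X_{2t}));2t<\zeta]\lesssim\mathbb E_x[\Phi(a/\delta_t(X_{\sigma_t}));\sigma_t<\zeta].$$
By (14) and Lemma 5(a), the right side is at most a multiple of
$$\Phi(a/\delta_t(x))\big(N(t,x)+t^{-1}V(t,x,\langle r\rangle)\big).$$
Now (15) gives (16), after replacing $2t$ by $t$.

Integrating (16) gives $V\lesssim W$. Conversely, by (15) the event $\{s<\zeta\wedge\tau_{s^{1/\alpha}}\}$ has probability $\gtrsim S(s,x)$, and on it $\delta_0(X_s)\le2\delta_s(x)$. Integrating over $s<t$ gives $V\gtrsim W$.

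Finally, $tS(t,x)\le\int_0^tS(s,x)\,ds\le W(t,x,\langle r\rangle)\lesssim tS(t,x)$ by (17) and (15). ∎

Define
$$H(t,x,y)=\int_0^tS(s,x)\,j\big(R,\delta_s(x)\delta_t(y)\big)\,ds=R^{-d-\alpha}\,W\big(t,x,\langle R\rangle^2/\delta_t(y)\big).$$
By monotonicity and (9), $H(t,x,y)\gtrsim S(t,x)\bar p(t,x,y)$. The substitution $s\mapsto2s$ and (15) give $H(2t,x,y)\asymp H(t,x,y)$. Splitting the integral in (4) at $t/2$ therefore shows that (4) is equivalent to
$$p(t,x,y)\asymp S(t,y)H(t,x,y)+S(t,x)H(t,y,x). \tag{19}$$
By the same doubling properties, it suffices to prove (19) with $p(4t,x,y)$ on the left.

**Lower bound.** By Lemma 9 and (17), $p(2t,x,w)\gtrsim H(t,x,y)$ for $w\in G_{y,t}$. By (15),
$$p(4t,x,y)\ge\int_{G_{y,t}}p(2t,x,w)\,p(2t,y,w)\,dw\gtrsim H(t,x,y)\,S(t,y).$$
The other term follows by symmetry.

**A one-sided upper bound.** We show that
$$p(2t,x,y)\lesssim H(t,x,y). \tag{20}$$
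Let $g=\bar p(t,\cdot,y)$. Since $t\le2t-\sigma_t\le2t$,
$$p(2t,x,y)\le\mathbb E_x[g(X_t);\sigma_t<\zeta]=\mathbb E_x[\bar p(2t-\sigma_t,X_{\sigma_t},y);\sigma_t<\zeta]\lesssim\mathbb E_x[g(X_{\sigma_t});\sigma_t<\zeta].$$
We apply (14). By (9), $g\lesssim g(x)$ on $B(x,2r)$. For $u\in B(x,r)\cap D$, split $\int_{|w-u|\ge r}J(u,w)g(w)\,dw$ into two parts.

- Where $|w-u|\ge R/4$, we have $J(u,w)\lesssim j(R,\delta_0(u)\delta_0(w))$. By Lemma 5(b) at the point $y$, this part is $\lesssim j(R,\delta_0(u)\delta_t(y))$.
- Where $r\le|w-u|<R/4$, we have $R=|x-y|>4r$ and $|w-y|\ge R/2$. Thus $g(w)\lesssim t\,j(R,\delta_t(w)\delta_t(y))$. By Lemma 5(a), this part is $\lesssim t^{-1}\Phi(\langle r\rangle/\delta_0(u))\,g(x)$.

Consequently,
$$p(2t,x,y)\lesssim g(x)\big(N(t,x)+t^{-1}V(t,x,\langle r\rangle)\big)+R^{-d-\alpha}V\big(t,x,\langle R\rangle^2/\delta_t(y)\big).$$
By (15) and (17), this is $\lesssim S(t,x)\bar p(t,x,y)+H(t,x,y)\lesssim H(t,x,y)$.

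**Upper bound.** Write $p(4t,x,y)=\int_U p(2t,x,w)p(2t,y,w)\,dw$. Where $|w-x|\ge|x-y|/2$, (20) and (8) give
$$p(2t,x,w)\lesssim\int_0^tS(s,x)\,j\big(R,\delta_s(x)\delta_0(w)\big)\,ds.$$
By (16) at $(2t,y)$, this region contributes $\lesssim S(t,y)H(t,x,y)$. On the remaining region $|w-y|\ge|x-y|/2$, and we exchange $x$ and $y$. This proves (19), and hence (4).

**Large times.** Let $U$ be bounded. At $t=1$ we have $R\asymp\delta_1(x)\asymp\delta_1(y)\asymp1$. So (18) and (19) give $p(1,x,y)\asymp S(1,x)S(1,y)$. This is strictly positive, by (15) and the positivity of $S(s,x)$ for small $s$.

Thus $P_1$ is Hilbert–Schmidt with a positive kernel, and it has a positive top eigenfunction $\phi$. We have $\phi=e^{\lambda_1}P_1\phi\asymp S(1,\cdot)$, so $p(1,x,y)\asymp\phi(x)\phi(y)$. Applying $P_{t-1}$ in $x$ completes the proof of Theorem 1. ∎

## 4. Proofs of Theorems 2 and 3

### 4.1. Proof of Theorem 2(a)

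By (19) and (9), it suffices to prove
$$W(t,x,a)\lesssim t\,S(t,x)\,\Phi(a/\delta_t(x)),\qquad a\ge0. \tag{21}$$

**Case 1: $\delta(x)\ge\langle r\rangle$.** Then $\delta_s(x)=\delta_t(x)$ for all $s\le t$, and (21) follows from (18).

**Case 2: $\delta(x)<r\le A_0$.** Put $r_k=2^{-k}r$ and $m_k=r_k^\alpha S(r_k^\alpha,x)$. By (15), $m_{k+1}\asymp m_k$. Let $n=\sup\{k:r_k\ge\delta(x)\}\le\infty$.

Split the time integral at the points $r_l^\alpha$. If $n<\infty$, use (18) on the last interval $(0,r_n^\alpha)$, where $\delta_s(x)\asymp r_n$. This gives
$$W(r_k^\alpha,x,a)\asymp\sum_{l=k}^nm_l\,\Phi(a/r_l),\qquad0\le k\le n. \tag{22}$$
Taking $a=r_k$ and using (18), we obtain the renewal inequality
$$m_k\ge c\sum_{i=1}^{n-k}\Phi(2^i)\,m_{k+i},$$
with $c$ independent of $t$, $x$ and $k$.

The hypothesis $I(\Phi)=\infty$ says that $\sum_i\Phi(2^i)2^{-i\bar\beta}=\infty$. We can therefore choose an integer $L$, and then $\beta'>\bar\beta$, such that
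$$c\sum_{i=1}^L\Phi(2^i)2^{-i\beta'}\ge1.$$
The numbers $v_k=2^{k\beta'}m_k$ then satisfy $v_k\ge\min_{1\le i\le L}v_{k+i}$ whenever $k+L\le n$.

Apply this repeatedly, starting at $k=0$. It follows that every index $l\le n$ is within $L$ of an index $k$ with $v_k\le v_0$. Since consecutive terms are comparable, $v_l\lesssim v_0$ for all $l\le n$.

By (22), and by (1) with an exponent in $(\bar\beta,\beta')$,
$$W(t,x,a)\lesssim m_0\sum_{l\ge0}2^{-l\beta'}\Phi(2^la/r)\lesssim m_0\,\Phi(a/r).$$
This is (21).

**Case 3: $\delta(x)<A_0<r$.** Apply Case 2 at time $A_0^\alpha$. For $s\ge A_0^\alpha$ we have $\delta_s(x)=A_0$. Hence $W(t,x,a)\lesssim\Phi(a/A_0)\int_0^tS(s,x)\,ds$, and (18) gives (21). ∎

### 4.2. Strong killing

From now on, $\kappa$ is of Hardy type and $T<\infty$. We first note that
$$S(t,x)\asymp1\qquad\text{if }\delta(x)\ge r. \tag{23}$$
Indeed, for a small fixed $\varepsilon$, Lemma 5(d) shows that $X$ stays in $B(x,r/2)$ up to time $\varepsilon t$ with probability at least $1/2$. On that ball $\kappa\lesssim1/t$. So $S(\varepsilon t,x)\gtrsim1$, and (15) gives (23).

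**Lemma 11.** *Suppose there is $r_*>0$ such that, for every $q<\alpha-\bar\beta$,*
$$S(t,x)\le C_q(\delta(x)/r)^q\qquad\text{when }\delta(x)\le r\le r_*.$$
*Then (F) fails for every $T>0$.*

*Proof.* Suppose that (F) holds for some $T$. Fix $y\in D$, and let $x$ range over the segment from $y$ to a nearest boundary point. Then $\ell=\delta(x)$ takes all values in $(0,\delta(y))$. Shrink $r_*$ so that $r_*<\min\{\delta(y)/2,A_0,T^{1/\alpha}\}$.

For $\ell\le r\le r_*$ we have $R\asymp\delta_t(y)\asymp1$. Comparing (F) with (19) gives $H(t,x,y)\lesssim S(t,x)\bar p(t,x,y)$. For $w(t)=W(t,x,1)$, this reads
$$w(t)\le C\,t\,S(t,x)\,\Phi(1/r).$$
The right side equals $Ct\,w'(t)$ almost everywhere. Integrating, we get $w(t)\ge(r/\ell)^\theta w(\ell^\alpha)$, where $\theta=\alpha/C$. By (23), $w(\ell^\alpha)\gtrsim\ell^\alpha\Phi(1/\ell)$. Hence
$$(r/\ell)^\theta\,\ell^\alpha\,\Phi(1/\ell)\lesssim r^\alpha(\ell/r)^q\,\Phi(1/r).$$
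Choose $q=\alpha-\bar\beta-\theta/2$. Then
$$\Phi(u)\lesssim(u/v)^{\bar\beta-\theta/2}\,\Phi(v),\qquad1/r_*\le v\le u.$$
Since $\Phi$ is increasing, this exponent is nonnegative. Since $\Phi\asymp1$ on $[0,1/r_*]$, the inequality extends to all $0<v\le u$. This contradicts the definition of $\bar\beta$. ∎

**Lemma 12.** *Let $1\le\psi_0\le\psi_1\le\cdots$ satisfy $\sum_{k=0}^n\Phi(2^{n-k})\psi_k\le\Lambda\psi_n$ for all $n$. There is $\lambda_0$ such that every $\lambda_0$-strong $\kappa$ satisfies, for some $r_*>0$,*
$$S(t,x)\le2^{-n\alpha}\psi_n\qquad\text{whenever }n\ge0\text{ and }2^n\delta(x)\le r\le r_*.$$

*Proof.* Let $\kappa\ge\lambda\delta^{-\alpha}$ on $\{\delta<\rho_0\}$, and take $r_*=\frac12\min\{\rho_0,A_0,1\}$. Put $r_k=2^k\delta(x)$, $\sigma^k=\sigma_{r_k^\alpha}$ and $\sigma^{-1}=0$.

Let $r_n\le r_*$ and $0\le k\le n$. For $s<\sigma^k\wedge\zeta$ we have $\delta(X_s)<2r_k$. By (1) with exponent $\alpha$,
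$$\Phi(r_n/\delta(X_s))\le C\lambda^{-1}\,\Phi(2^{n-k})\,r_k^\alpha\,\kappa(X_s).$$
By the definition of $\zeta$, $\mathbb E_v\int_0^\zeta\kappa(X_s)\,ds\le1$ for every $v\in D$. Hence
$$\mathbb E_x\int_{\sigma^{k-1}\wedge\zeta}^{\sigma^k\wedge\zeta}\kappa(X_s)\,ds\le\mathbb P_x(\sigma^{k-1}<\zeta).$$
Put $u_k=2^{k\alpha}\mathbb P_x(\sigma^{k-1}<\zeta)$, so that $u_0=1$. Lemma 8 at time $r_n^\alpha\le1$ now gives
$$u_{n+1}\le\frac{C'}\lambda\sum_{k=0}^n\Phi(2^{n-k})\,u_k,$$
where $C'$ does not depend on $\kappa$.

If $\lambda\ge\lambda_0:=C'\Lambda$, induction gives $u_{n+1}\le\psi_n$. Finally, $S(t,x)\le\mathbb P_x(\sigma^n<\zeta)\le2^{-n\alpha}u_{n+1}$ when $r\ge r_n$. ∎

**Proof of Theorem 2(b).** If $I(\Phi)<\infty$, Lemma 12 applies with $\psi_n=2^{n\bar\beta}$. It gives $S(t,x)\lesssim(\delta(x)/r)^{\alpha-\bar\beta}$ for $\delta(x)\le r\le r_*$. Lemma 11 shows that (F) fails. ∎

**Lemma 13.** *Assume (5). If the upper bound in (6) holds for $\delta(x)\le r\le r_*$, for some $r_*>0$, then (6) and (7) hold.*

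*Proof.* Since $T<\infty$, we have $\langle\rho\rangle\asymp\rho$ for $\rho\le T^{1/\alpha}$. Put $\ell=\delta(x)$.

For $\ell\ge r$, (6) is (23). For $\ell<r$, the upper bound extends to all $t<T$ because $S$ decreases in $t$. The lower bound follows from (18) and (23):
$$tS(t,x)\gtrsim W(\ell^\alpha,x,\langle r\rangle)\asymp\ell^\alpha\Phi(r/\ell).$$

By (19) and (6), the estimate (7) follows once we show
$$H(t,x,y)\asymp(\ell^\alpha\wedge t)\,j\big(R,\delta_0(x)\delta_t(y)\big).$$
For $\ell\ge r$ this is immediate from (23). For $\ell<r$ we have $\delta(y)\le2R$, so $a:=\langle R\rangle^2/\delta_t(y)\gtrsim r$. By (6),
$$W(t,x,a)\asymp\ell^\alpha\Phi(a/\ell)+\ell^\alpha\int_\ell^r\Phi(\rho/\ell)\,\Phi(a/\rho)\,\frac{d\rho}\rho.$$
By (5) with $u=(a\vee r)/\ell$, the second term is bounded by a multiple of the first. This proves the estimate for $H$. ∎

**Proof of Theorem 3.** By (5) and (1), Lemma 12 applies with $\psi_n=\Phi(2^n)$. Lemma 13 then gives (6) and (7). ∎

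## 5. Proof of Theorem 4

### 5.1. The smooth setting

We recall the hypotheses of [6]. We have $U=D$ and $\gamma=1$. There is $\widehat R>0$ such that, for each $Q\in\partial D$ and in suitable orthonormal coordinates $y=(\tilde y,y_d)$ centred at $Q$,
$$D\cap B(Q,\widehat R)=\{y\in B(0,\widehat R):y_d>\Psi_Q(\tilde y)\}.$$
Here $\Psi_Q$ and $\nabla\Psi_Q$ vanish at $0$, and the gradients $\nabla\Psi_Q$ are uniformly $\eta$-Hölder. For $d=1$, read $\Psi_Q=0$.

Further, $J=\mathcal B(x,y)|x-y|^{-d-\alpha}$ with $\mathcal B(x,x)\asymp1$, and the following three conditions hold.

**(B1)** If $\alpha\ge1$, then for some $\theta_0>\alpha-1$,
$$|\mathcal B(x,y)-\mathcal B(x,x)|\le C\Big(\frac{|x-y|}{\delta(x)\wedge\delta(y)\wedge\widehat R}\Big)^{\theta_0}.$$

**(B2)** There are $\nu\in(0,\eta)$, $\theta_1,\theta_2>0$ and a Borel function $\mathbf F_0\ge0$ on $\{v_d>-1\}$ with the following property. In the coordinates at any $Q$, let $x$ and $y$ belong to
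$$\{w:|\tilde w|<\rho/4,\ \ 4\rho^{-\nu}|\tilde w|^{1+\nu}<w_d<\rho/2\},\qquad\rho=\widehat R/8.$$
Let $m_+$ and $m_-$ be the largest and smallest of $|x-y|$, $\delta(x)$ and $\delta(y)$. Then, for both $w=x$ and $w=y$,
$$\big|\mathcal B(x,y)-\mathcal B(w,w)\,\mathbf F_0((y-x)/x_d)\big|\le C(m_+/m_-)^{\theta_1}m_+^{\theta_2}.$$

**(K)** For some $\theta_3>0$, we have $|\kappa(x)-\kappa_0\mathcal B(x,x)\delta(x)^{-\alpha}|\le C\delta(x)^{\theta_3-\alpha}$ when $\delta(x)<1$, and $\kappa(x)\le C$ otherwise.

Unlike [6], we impose no upper bound on $\kappa_0$.

Put $\mathbf e=(0,\dots,0,1)$, $\mathbb H=\{z_d>0\}$ and $\mathbf F(v)=\frac12\big(\mathbf F_0(v)+\mathbf F_0(-v/(1+v_d))\big)$. The function $\mathcal C$ is
$$\mathcal C(q)=\int_{0<z_d<1}(1-z_d^q)(z_d^{\alpha-1-q}-1)\,\frac{\mathbf F(z-\mathbf e)}{|z-\mathbf e|^{d+\alpha}}\,dz. \tag{24}$$
The substitution $z=((s-1)\tilde u,s)$ turns this into the formula for $C(\alpha,q,\mathbf F)$ in [6]. By monotone convergence, $\kappa_*$ is the value of (24) at $q=\alpha-\bar\beta$.

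### 5.2. Proof of (a)

For $\kappa_0<\kappa_*$, (F) is [6, Theorem 1.3].

Let $\kappa_0\ge\kappa_*$ and $(\alpha-1)_+<q<\alpha-\bar\beta$. The potential $(\mathcal C(q)/\kappa_0)\kappa$ is at most $\kappa$ and satisfies (K) with coefficient $\mathcal C(q)$. Applying (3) to it gives $S(t,x)\le C_q(\delta(x)/r)^q$ for $t\le1$. By Lemma 11, (F) fails. ∎

### 5.3. Proof of (b)

Put $q=\alpha-\bar\beta$. By Lemma 13, we need only the finiteness of $\kappa_*$ and the upper bound in (6) for $r\le1$. Following [5, 7], we build a barrier from a regularized distance.

**Step 1: the barrier.** By [10, Chapter VI, §2], there is $\varrho_0\in C^\infty(D)$ with $c\delta\le\varrho_0\le\delta/2$ and $|\nabla^k\varrho_0|\le C_k\delta^{1-k}$. Let $\chi$ be a smooth, even probability density supported in the unit ball, and set
$$\varrho(x)=\int_{|v|<1}\delta(x+\varrho_0(x)v)\,\chi(v)\,dv.$$
Then $\delta/2\le\varrho\le3\delta/2$. The change of variables $w=x+\varrho_0(x)v$ shows that $\varrho$ is smooth and $|\nabla^k\varrho|\le C_k\delta^{1-k}$.

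For $M\ge1$, define
$$\varphi_M(s)=s^q\big(1+M^{-1}\log(1/s)\big)^{-b}\quad(0<s\le1),\qquad\varphi_M(s)=1\quad(s\ge1).$$
These functions are increasing and satisfy $\varphi_M(2s)\le2^{q+b}\varphi_M(s)$. The barrier is $h=\varphi_M(\varrho/r)$. Write
$$\mathcal Lf(x)=\mathrm{p.v.}\!\int(f(y)-f(x))J(x,y)\,dy.$$

**Step 2: a limit at the boundary.** Let $M_n\to\infty$, $r_n\le1$ and $\varrho(x_n)<r_n/M_n$. Put $h_n=\varphi_{M_n}(\varrho/r_n)$ and $\varepsilon_n=\delta(x_n)$, so that $\varepsilon_n\to0$. We claim that
$$I_n:=\frac{\varepsilon_n^\alpha\,\mathcal Lh_n(x_n)}{\mathcal B(x_n,x_n)\,h_n(x_n)}\longrightarrow\kappa_*<\infty. \tag{25}$$

Use the coordinates at a boundary point nearest to $x_n$, so that $x_n=\varepsilon_n\mathbf e$. On $D_n=\varepsilon_n^{-1}D$, put
$$f_n(z)=\frac{h_n(\varepsilon_nz)}{h_n(x_n)},\qquad B_n(z)=\frac{\mathcal B(x_n,\varepsilon_nz)}{\mathcal B(x_n,x_n)}.$$
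Then
$$I_n=\mathrm{p.v.}\!\int_{D_n}(f_n(z)-1)\,B_n(z)\,|z-\mathbf e|^{-d-\alpha}\,dz.$$

We first identify the limit of the integrand. We have $\mathbf 1_{D_n}\to\mathbf 1_{\mathbb H}$ almost everywhere, and $\delta(\varepsilon_nz)/\varepsilon_n\to z_d$ locally uniformly in $\mathbb H$. Since $\chi$ is even, $\varrho(\varepsilon_nz)/\varepsilon_n\to z_d$ as well. By the derivative bounds, this last convergence holds in $C^2_{\rm loc}(\mathbb H)$.

Put $u_n=\log(r_n/\varrho(x_n))\to\infty$ and $L_n=M_n+u_n$. For real $v$,
$$\frac{\varphi_{M_n}(e^{v-u_n})}{\varphi_{M_n}(e^{-u_n})}=e^{q(v\wedge u_n)}\Big(\frac{L_n}{L_n-v\wedge u_n}\Big)^b. \tag{26}$$
Hence $f_n\to z_d^q$ in $C^2_{\rm loc}(\mathbb H)$.

For fixed $z\in\mathbb H\setminus\{\mathbf e\}$ and large $n$, (B2) applies to both $(x_n,\varepsilon_nz)$ and $(\varepsilon_nz,x_n)$. Averaging the two conclusions gives $B_n(z)\to\mathbf F(z-\mathbf e)$.

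Fix an integer $k_0\ge1$. We pass to the limit separately in three regions.

*The region $|z-\mathbf e|<1/2$.* If $\alpha<1$, then $|f_n-1|B_n\lesssim|z-\mathbf e|$. If $\alpha\ge1$, subtract the odd function $\nabla f_n(\mathbf e)\cdot(z-\mathbf e)$ from $(f_n-1)B_n$; this does not change the principal value. By (B1), the remainder is $O(|z-\mathbf e|^{(1+\theta_0)\wedge2})$. In both cases dominated convergence applies.

*The region $1/2\le|z-\mathbf e|<e^{k_0}$.* For large $n$, the functions $f_n$ are uniformly bounded here, and $B_n(z)\le C(k_0)(\delta(\varepsilon_nz)/\varepsilon_n)^{-\beta}$. By (10) with an exponent in $(\beta,1)$, the integrands are uniformly integrable. So the integrals converge.

*The shells $e^k\le|z-\mathbf e|<e^{k+1}$, $k\ge k_0$.* By Lemma 5(a) with $a=0$, the integral of $B_n|z-\mathbf e|^{-d-\alpha}$ over the $k$th shell is $\lesssim e^{-\alpha k}\Phi(e^k)\asymp e^{-qk}k^{-b}$. On this shell, $|f_n-1|$ is bounded by a multiple of (26) at $v=k$. So the absolute contribution of the shell is at most a multiple of
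$$e^{-q(k-u_n)_+}\Big(\frac{L_n}{k(L_n-k\wedge u_n)}\Big)^b\lesssim k^{-b}+e^{-q(k-u_n)_+}\big(M_n+(u_n-k)_+\big)^{-b}.$$
The sum over $k\ge k_0$ is $\lesssim k_0^{1-b}+M_n^{1-b}$.

Let $n\to\infty$ and then $k_0\to\infty$. By Fatou's lemma the limiting integrand is absolutely integrable at infinity, and
$$I_n\to I:=\mathrm{p.v.}\!\int_{\mathbb H}(z_d^q-1)\,\frac{\mathbf F(z-\mathbf e)}{|z-\mathbf e|^{d+\alpha}}\,dz\in\mathbb R.$$

It remains to identify $I$. The involution $z^*=(-\tilde z/z_d,1/z_d)$ exchanges $\{z_d>1\}$ and $\{0<z_d<1\}$. Its Jacobian has absolute value $z_d^{-d-1}$, and
$$z^*-\mathbf e=-(z-\mathbf e)/z_d,\qquad\mathbf F(z^*-\mathbf e)=\mathbf F(z-\mathbf e).$$
Use it to transform the part $z_d>1$ of $I$. The combined factor on $\{0<z_d<1\}$ is
$$(z_d^q-1)+(z_d^{-q}-1)z_d^{\alpha-1}=(1-z_d^q)(z_d^{\alpha-1-q}-1).$$
The principal value cutoff $|z-\mathbf e|>\varepsilon$ becomes $|z-\mathbf e|>\varepsilon z_d$. The two cutoffs differ on a shell of thickness at most $\varepsilon^2$, which contributes $O(\varepsilon^{2-\alpha})$. By (24), $I=\kappa_*$. This proves (25).

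**Step 3: the survival probability.** Let $\kappa_0>\kappa_*$. By (K), $\delta(x)^\alpha\kappa(x)/\mathcal B(x,x)\to\kappa_0$ as $\delta(x)\to0$. Hence, for all sufficiently large $M$ and all $r\le1$, the function $h=\varphi_M(\varrho/r)$ satisfies
$$\mathcal Lh\le\kappa h\quad\text{on }\{\varrho<r/M\}.$$
Otherwise a sequence of violations would contradict (25). Fix such an $M\ge2/c_1$.

Let $O$ be open with compact closure in $\{x\in D:\varrho(x)<r/M\}$. Let $\sigma$ be a bounded stopping time not exceeding the exit time from $O$. For $x\in O$, Dynkin's formula (compare [8]) gives
$$\mathbb E_x[h(X_\sigma);\sigma<\zeta]=h(x)+\mathbb E_x\int_0^{\sigma\wedge\zeta}(\mathcal Lh-\kappa h)(X_s)\,ds\le h(x). \tag{27}$$

To justify the formula here, choose an open $O'\Subset D$ and $f\in C_c^2(O')$ equal to $h$ near $\overline O$. For $h-f$ the formula is (11). By (B1) and Lemma 5(a), the truncated integrals defining $\mathcal Lf$ converge boundedly on $O'$. So $\mathcal E(f,g)=-\int g\,\mathcal Lf$ for $g\in\mathrm{Lip}_c(O')$. Thus the $L^2$-generator of the process killed also on leaving $O'$ maps $f$ to the bounded function $\mathcal Lf-\kappa f$. This gives the semigroup form of Dynkin's identity almost everywhere. Applying the absolutely continuous transition kernel at time $\varepsilon$ and letting $\varepsilon\to0$ extends it to every starting point. Optional stopping gives (27).

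Now let $\varrho(x)<r/(2M)$, and let $\xi$ be the entrance time of $\{\varrho\ge r/(2M)\}$. Apply (27) with
$$O_k=\{1/k<\varrho<r/(2M)\}\cap B(x,k),$$
taking for $\sigma$ the minimum of $k$ and the exit time from $O_k$.

On $\{\xi<\zeta\}$, quasi-left-continuity shows that the path up to $\xi$ is almost surely relatively compact in $D$. So $\sigma=\xi$ for all large $k$. By Fatou's lemma,
$$\mathbb P_x(\xi<\zeta)\le h(x)/\varphi_M(1/(2M)).$$
On $G_{x,t}$ we have $\varrho\ge c_1r/4\ge r/(2M)$. Therefore (15) gives
$$S(t,x)\lesssim\mathbb P_x(\xi<\zeta)\lesssim h(x)\asymp(\delta(x)/r)^\alpha\,\Phi(r/\delta(x)).$$
If $\varrho(x)\ge r/(2M)$ and $\delta(x)\le r$, the same bound for $S$ is trivial. Lemma 13 now gives (6) and (7). ∎

## References

[1] K. Bogdan, T. Grzywny, M. Ryznar, *Heat kernel estimates for the fractional Laplacian with Dirichlet conditions*, Ann. Probab. 38 (2010).

[2] S. Cao, Z.-Q. Chen, *Uniform boundary Harnack principle for non-local operators on metric measure spaces*, arXiv:2410.20719.

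[3] S. Cho, P. Kim, R. Song, Z. Vondraček, *Factorization and estimates of Dirichlet heat kernels for non-local operators with critical killings*, J. Math. Pures Appl. 143 (2020); arXiv:1809.01782.

[4] S. Cho, P. Kim, R. Song, Z. Vondraček, *Heat kernel estimates for Markov processes with blowing-up jump kernels*, arXiv:2512.24807.

[5] S. Cho, P. Kim, R. Song, Z. Vondraček, *Markov processes with jump kernels blowing up at the boundary of $C^{1,\eta}$ open sets*, arXiv:2611.25564.

[6] S. Cho, P. Kim, R. Song, Z. Vondraček, *Dirichlet heat kernel estimates for Markov processes with jump kernels blowing up at the boundary*, arXiv:2611.30172.

[7] S. Cho, R. Song, *Approximate factorizations for non-symmetric jump processes*, arXiv:2504.14763.

[8] P. Kim, R. Song, Z. Vondraček, *Harnack inequality and interior regularity for Markov processes with degenerate jump kernels*, arXiv:2208.06801.

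[9] C. Klüppelberg, A. E. Kyprianou, R. A. Maller, *Ruin probabilities and overshoots for general Lévy insurance risk processes*, Ann. Appl. Probab. 14 (2004).

[10] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.
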